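\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sym}{\operatorname{Sym}}
\title[Optimal canonical bounds]{Optimal canonical bounds for subvarieties of generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

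Let $X^n$ be a generic hypersurface of degree $d$ in a polarized variety $(W,L)$, and let $f:Y^m\to X$ be a desingularized subvariety. How far can $K_Y$ fall below $f^*K_X$? Put
$$H=f^*L,\qquad D=K_Y-f^*K_X=K_Y-f^*K_W-dH .$$
For curves and $W=\PP^{n+1}$, Clemens \cite{C} showed that $\deg(D+(n-1)H)\ge0$. Ein \cite{E1}, \cite{E2} proved, again for $\PP^{n+1}$, that $D+(n-m)H$ is effective for every $m$, and Xu \cite{X} sharpened the resulting genus bounds for divisors. Chiantini, Lopez and Ran \cite{CLR} allowed any $W$ and any free linear system. Their main theorem concerns $(1,b)$-filling maps: those whose deformations cover $W$ and, when $X$ is kept fixed, sweep out at least $m+b$ dimensions. With $k=n-m-b\le d$, it says that
\begin{equation}\label{clr}
h^0(D+kH)\ge 1+pk
\end{equation}
if the projective image of $Y$ spans a $\PP^{p+1}$.

Later work has lowered the multiple of $H$, mainly in projective space and in low degree. Building on Voisin \cite{V1}, \cite{V2} and Pacienza \cite{P}, Clemens and Ran \cite{CR} proved the following for $W=\PP^{n+1}$ and $k=n-m$, under mild numerical hypotheses: either $f(Y)$ lies in the union of the lines of $X$, or $D+tH$ is effective for $t=\max(\lceil k/2\rceil,\,d-n-2)$. Ran \cite{R} replaced $d-n-2$ by $d-n-3$; see also Abe \cite{A}. For large $d$ these twists are weaker than \eqref{clr}. For curves on surfaces in $\PP^3$, Coskun and Riedl \cite{CoR} obtained $\deg (D+(1-1/d)H)\ge0$. Their method and its refinements have now determined which very general complete intersections are algebraically hyperbolic \cite{Y}, \cite{LZ}, \cite{S}. In none of these bounds does the multiple of $H$ tend to $0$ as $d$ grows.

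Here we improve \eqref{clr} in three ways, each in the full generality of \cite{CLR}, and show by examples that each is optimal in that generality. Theorem 1 replaces the right side of \eqref{clr} by $h_Y(k)-k$, where $h_Y$ is the Hilbert function of the projective image of $Y$. This value is attained for all $k$ and $m$. Theorem 2 halves the twist: in every degree, $D+(\lfloor k/2\rfloor+1)H$ is effective unless $Y$ lies in a locus of lines. No smaller integer will do, however large $d$ is. For $\PP^{n+1}$ we get $\lceil k/2\rceil$, which removes the term $d-n-2$ from the theorem of Clemens and Ran. Theorem 3 shows that for pluricanonical forms almost nothing is lost: a multiple of $D+k\varepsilon H$ is effective with $\varepsilon=O(d^{-1/\nu})$, where $\nu\le n$ is the dimension of the projective image of $X$. The implied constant depends only on $\nu$, and the exponent is best possible.

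As in \cite{E1} and \cite{V1}, we view the normal sheaf of $Y$ as a quotient of the bundle $M_d$ of forms of degree $d$ vanishing at a point. The proof of Theorem 2 starts from Voisin's line and bracket constructions, as developed in \cite{CR}. The new step uses the polars of the equation of $X$ along that line. For Theorem 3 we prove that $M_d$ is almost nef on a general hypersurface, by degenerating the hypersurface to a union of projected Segre--Veronese varieties.

\section{Filling subvarieties and Hilbert functions}

We work over $\C$. Let $W$ be a projective $(n+1)$-fold with isolated singularities and $\cL\subseteq H^0(L)$ a free linear system, defining $\varphi:W\to\PP=\PP(\cL)$. Put $S_d=\Sym^d\cL$ and let $\cL_d$ be its image in $H^0(L^d)$. A generic $X\in\cL_d$ is smooth and misses the singular points of $W$.

Let $f:Y\to X$ be a generically finite map from a smooth irreducible projective $m$-fold, $1\le m\le n-1$. Following \cite{CLR}, we call $f$ \emph{$(1,b)$-filling} if it is a generic member of an irreducible family $(f_\tau,Y_\tau,X_\tau)_{\tau\in T}$ such that $T\to\cL_d$ is dominant, the union of the $f_\tau(Y_\tau)$ is dense in $W$, and the union of those with $X_\tau=X$ has dimension at least $m+b$. For instance, a desingularized subvariety of a very general hypersurface in $\PP^{n+1}$ is $(1,0)$-filling, by the countability of Hilbert schemes and the action of $GL(n+2)$.

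Throughout the paper $f$ is $(1,b)$-filling, $k=n-m-b$, and $H,D$ are as in the Introduction. We denote by $h_Y(t)$ the rank of $S_t\to H^0(Y,tH)$. For divisor classes, $A\ge B$ means that $A-B$ is effective.

\begin{theorem}
For every integer $t$ with $k\le t\le d$,
\begin{equation}\label{one}
h^0\big(K_Y-(d-t)f^*L-f^*K_W\big)\ \ge\ h_Y(t)-k .
\end{equation}
\end{theorem}

We first compare this with \eqref{clr}. Recall Hopf's lemma: nonzero spaces $U,U'$ of sections of two line bundles on an irreducible variety satisfy $\dim UU'\ge\dim U+\dim U'-1$. It gives $h_Y(k)\ge1+k(p+1)$, so the case $t=k$ of \eqref{one} contains \eqref{clr}. Usually it is much stronger. If $\varphi f(Y)$ is a hypersurface of degree $>k$ in $\PP^{m+1}$, the bound rises from $1+mk$ to $\binom{k+m+1}{k}-k$. As in \cite{CLR}, equality with $k\ge1$ implies that $f$ is not $(1,b+1)$-filling. For $W=\PP^{n+1}$ and $d\ge 2n+2-m$ we obtain
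$$p_g(Y)\ge h_Y(d-n-2)-(n-m).$$

\begin{example}\label{points}
Equality in \eqref{one} occurs for all $m,b$ and $1\le k\le t\le d$. Let $Z\subset\PP$ be a smooth arithmetically Cohen--Macaulay $(m+1)$-fold, for instance $\PP^{m+1}$. Choose distinct smooth irreducible curves $B_1,\dots,B_k\subset Z$, and let $B^\circ\subset B=\prod B_i$ be the set of $k$-tuples $q=(q_i)$ of distinct points. Take a smooth birational model $W\to Z\times B$ which, over $B^\circ$, is the blow-up of the $k$ tautological sections. Let $\varphi$ be the projection to $Z$.

Then $X$ is the preimage of a general hypersurface section $X_0$ of $Z$. Pick $q_i\in B_i\cap X_0$, and let $Y$ be the proper transform of $X_0$ in the fibre $W_q$. The pairs $(X_0,q)$ form an irreducible family, and the corresponding $Y$ fill up $W$. Now $Y\sim dL-\sum E_i$ on $W_q$, the $E_i$ being the exceptional divisors. So adjunction gives
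$$D=-\sum E_i|_Y,\qquad h^0(D+tH)=h^0(X_0,\mathcal I_q(t))=h_Y(t)-k .$$
This has $b=0$. For other $b$, replace $W$ by $W\times\PP^b$.
\end{example}

\begin{proof}[Proof of Theorem 1]
We begin with a construction that serves for all three theorems. Each of them gets stronger as $b$ increases, so we may assume that the deformations of $f$ inside $X$ sweep out exactly $m+b$ dimensions. Let $\cY\to T$ be the total space of the family. Cutting $T$ by general hyperplanes, we make $\cY\to W\times\cL_d$ generically finite without changing the closure of its image. We then shrink $T$ and make the base change $S_d\to\cL_d$. The result is a smooth projective family $\cY\to T$ over a smooth base, with a generically finite map
$$(f,F):\cY\to W_{\rm reg}\times S_d,\qquad \dim\cY=\dim S_d+m+b .$$
Here $f$ is dominant, and the form $F(y)$ vanishes at $\varphi f(y)$.

Let $M_j$ be the kernel of $S_j\otimes\cO_\PP\to\cO_\PP(j)$, or any pullback of it. Put
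$$\cT=\ker(df:T_\cY\to f^*T_W).$$
Differentiating $F(y)(\varphi f(y))=0$ along the fibres of $f$ shows that $dF$ embeds $\cT$ in $M_d$. The quotient $N=M_d/\cT$ has rank $k$.

For a coherent sheaf on a smooth variety, $c_1$ will denote the class of its determinant. It is additive in exact sequences and effective for torsion sheaves. As $df$ is generically onto, $c_1(\cT)\ge f^*K_W-K_\cY$. Also $c_1(M_d)=-dH$. Hence, on the general fibre $Y$,
\begin{equation}\label{basic}
D\ge c_1(N).
\end{equation}

We need two elementary lemmas, proved below.

\begin{lemma}\label{osc}
Let $\lambda:\Sym^dV\to U$ be a surjection of vector spaces, with $0\le t\le d$ and $\dim U\le t+1$. Then $\lambda(\sigma^{d-t}\Sym^tV)=U$ for general $\sigma\in V$.
\end{lemma}

\begin{lemma}\label{det}
A globally generated torsion-free sheaf $\cE$ of rank $k+1$ on $Y$ satisfies $h^0(c_1(\cE))\ge h^0(\cE)-k$.
\end{lemma}

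Restrict everything to $Y$, and let $\cF$ be $(S_d\otimes\cO_Y)/\cT$ modulo its torsion. There is an exact sequence
$$0\to N/{\rm torsion}\to\cF\to\cO_Y(dH)\to0 .$$
For general $\sigma\in\cL$, let $\cE$ be the image of the map $S_t\otimes\cO_Y\to\cF$ given by multiplication by $\sigma^{d-t}$. By Lemma \ref{osc}, $\cE$ has rank $k+1$. Its image in $\cO_Y(dH)$ is $\sigma^{d-t}\cO_Y(tH)\cong\cO_Y(tH)$, so $h^0(\cE)\ge h_Y(t)$. The kernel of $\cE\to\cO_Y(tH)$ is a subsheaf of full rank in $N/{\rm torsion}$. Therefore
$$c_1(\cE)\le c_1(N)+tH\le D+tH,$$
and Lemma \ref{det} gives \eqref{one}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
We may assume $U\ne0$. Over a dense open set of $\sigma$, the spaces $U_j=\lambda(\sigma^{d-j}\Sym^jV)$ form an increasing chain of subbundles of the trivial bundle $U$, with $U_0$ of rank $1$. Derivatives of local sections of $U_j$ lie in $U_{j+1}$. If $U_j=U_{j+1}$, then $U_j$ is therefore constant. It contains $\lambda(\sigma^d)$ for general $\sigma$, so it equals $U$. Thus the ranks increase strictly until they reach $\dim U$.
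\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
If $k=0$, then $\cE$ embeds in its determinant. Otherwise let $\cE'\subset\cE$ be the saturation of the subsheaf generated by a nonzero section, and put $\cE''=\cE/\cE'$. Both $c_1(\cE')$ and $c_1(\cE'')$ are effective. By Hopf's lemma and induction,
\begin{align*}
h^0(c_1(\cE))&\ge h^0(c_1(\cE'))+h^0(c_1(\cE''))-1\\
&\ge h^0(\cE')+h^0(\cE'')-k\ \ge\ h^0(\cE)-k.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Multiplying $S_t$ by a fixed form of degree $d-t$ is the device of \cite{CLR}. For $t=1$ the sheaf $\cE$ also appears in \cite[Lemma 4.2]{CR}, with a weaker count of sections.
\end{remark}

\section{Halving the twist}

We keep the notation of \S1. Let $\widehat X\subset\PP$ be the common zero locus of $\ker(S_d\to\cL_d)$ and of an equation $F\in S_d$ of $X$. It equals $\varphi(X)$ whenever the set $\varphi(W)$ is cut out by forms of degree $d$.

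\begin{theorem}
Let $d\ge1$ be arbitrary and $t=\lfloor k/2\rfloor+1$. Then either
\begin{equation}\label{two}
h^0\big(K_Y-(d-t)f^*L-f^*K_W\big)>0,
\end{equation}
or $\varphi f(Y)$ is contained in the union of the lines on $\widehat X$. If $\varphi(W)$ is cut out by forms of degree $d$ and $d>n+k$, then \eqref{two} always holds. For $W=\PP^{n+1}$ and $\cL=H^0(\cO(1))$, the same statements are true with $t=\lceil k/2\rceil$.
\end{theorem}

\begin{corollary}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of any degree $d$. Let $Y$ desingularize a subvariety of codimension $k$ in $X$ that is not contained in the union of the lines of $X$. Then $K_Y-(d-n-2-\lceil k/2\rceil)H$ is effective.
\end{corollary}

Lines are a true exception: a line on a generic hypersurface of degree $2n-1$ has $\deg D=-k$. Even without lines, the twist in Theorem 2 cannot be lowered.

\begin{example}\label{flags}
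For each $k\ge1$ and all large $d$ we construct $f$ such that $\widehat X$ contains no line and $h^0(D+\lfloor k/2\rfloor H)=0$.

Put $a=\binom{k+2}2+1$ and let $d\ge2a$. Let $W$ be the variety of flags $(x\in\ell)$ in $\PP^a$, with $\varphi(x,\ell)=x$. Then $n=2a-2$, and $K_W=-2L-a\Lambda$ where $\Lambda$ is the Pl\"ucker class. The general hypersurface $\widehat X=\{F=0\}$ contains no line.

Take a general $q\in\widehat X$ and expand $F=F_1+\dots+F_d$ in affine coordinates centred at $q$. The $F_j$ are general forms of degree $j$ in $a$ variables. Let
$$\overline Y=\{F_1=\dots=F_k=F=0\}\subset\PP^a .$$
This is a complete intersection of dimension $m=a-k-1\ge2$. It is smooth away from $q$, hence projectively normal. Its tangent cone at $q$ is $\{F_1=\dots=F_{k+1}=0\}$, the cone over a smooth irreducible variety. So the blow-up $Y$ of $\overline Y$ at $q$ is smooth, and the order along its exceptional divisor $E$ is the $\mathfrak m_q$-adic order.

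Embed $Y$ in $W$ by $y\mapsto(y,\overline{qy})$, so that $\Lambda=H-E$ on $Y$. These subvarieties fill up $W$ by homogeneity. For fixed $F$, a flag belongs to only finitely many of them, because $q\in\ell\cap\widehat X$. We may therefore take $b=a-1$, and then $n-m-b=k$.

The blow-up of $\PP^a$ at $q$ has canonical class $-2H-(a-1)\Lambda$. In it, $Y$ is a complete intersection of divisors of classes $\Lambda,2\Lambda,\dots,k\Lambda$ and $dH-(k+1)E$. Adjunction gives $D=a\Lambda-(k+1)H$. Setting $i=k+1-\lfloor k/2\rfloor$, we have
$$D+\lfloor k/2\rfloor H=(a-i)H-aE,\qquad a<(k+2)^2/2\le i(k+2).$$

Let $B=\C[z_1,\dots,z_a]/(F_1,\dots,F_k)$ and $\Phi=F_{k+1}+\dots+F_a$. A section of the above class is represented by an element
\begin{equation}\label{G}
G\in B_{\le a-i}\cap(\Phi B+B_{\ge a}).
\end{equation}
Since $F_1,\dots,F_a$ is a regular sequence, $B=U\otimes\C[F_{k+1},\dots,F_a]$ as a module, for a graded vector space $U$. Give $B$ a second grading, by the number $j$ of factors $F_l$. The components of $G$ for this grading still satisfy \eqref{G}, so we may suppose that $G$ has a single one. If $G\neq0$, then $j(k+1)\le a-i$, so $j<i$.

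Let $\theta$ be the substitution $F_l\mapsto F_l-F_{l-1}$ for $k+1<l\le a$, fixing $F_{k+1}$ and $U$. It is invertible and sends $\Phi$ to $F_a$. It does not raise degrees, and it lowers the degree of a term with $j$ factors by at most $j$. Hence $\theta(G)\in B_{\le a-i}\cap B_{\ge a-j}=0$, and $G=0$ after all.

For $k\ge2$ the example also shows that \eqref{one} can fail when $t<k$, since $h_Y(1)=a>k$.
\end{example}

\begin{proof}[Proof of Theorem 2]
We use $\cY$, $\cT$ and $N$ from \S1. In the case of $\PP^{n+1}$ we first enlarge the family by all its $GL(n+2)$-translates, which can only lower $k$. By \eqref{basic} we may assume $k\ge1$. Thus $1\le k\le2t$, and $k=2t$ occurs only for $\PP^{n+1}$.

Two standard facts will be used repeatedly. A generically surjective map from a vector bundle $\cF$ to a sheaf $\cG$ of rank $g$ induces a nonzero map $\bigwedge^g\cF\to\cO(c_1(\cG))$. If $\cA$ is a subbundle of a trivial bundle with quotient $Q$, then every $\bigwedge^j\cA\otimes\det Q$ is globally generated.

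Suppose that, for some $P_1,\dots,P_t\in S_{d-1}$, the multiplication map $M_1^{\oplus t}\to N$ is generically onto. The bundle $\bigwedge^k(M_1^{\oplus t})\otimes\cO(tH)$ is globally generated, so $c_1(N)+tH\ge0$ and \eqref{two} holds. Otherwise the following lemma applies to $M_{1,y}\otimes S_{d-1}\to N_y$ at a general $y\in\cY$. It is essentially \cite[Lemma 3.2]{CR}; a proof is included below.

\begin{lemma}\label{line}
Let $A\otimes B\to U$ be a surjection of vector spaces with $\dim U\le2t$. Suppose $AP_1+\dots+AP_t\ne U$ for all $P_1,\dots,P_t\in B$. Then there is exactly one hyperplane $A_0\subset A$ with $\dim U/A_0B>t$.
\end{lemma}

The hyperplane $A_0\subset M_{1,y}$ defines a line $\ell(y)\subset\PP$ through $\varphi f(y)$. By uniqueness, $\ell$ is a rational map from $\cY$ to the Grassmannian. We discard its indeterminacy locus. This has codimension at least $2$ in $\cY$ and in the general $Y$, so effectivity is not affected.

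Let $0\to\cA\to\cL\otimes\cO\to Q\to0$ be the pulled-back tautological sequence, with $Q$ of rank $2$. Put $\Lambda=c_1(Q)$ and $R=\Lambda-H$. Let $I=\cA\cdot S_{d-1}\subset M_d$ be the bundle of forms vanishing on $\ell$. Then
$$M_1/\cA=\cO(R),\qquad M_d/I=\Sym^{d-1}Q\otimes\cO(R).$$
The rank $s$ of $M_d/(\cT+I)$ satisfies $t<s\le k$.

Along the fibres of $f$, the line $\ell$ passes through a fixed point. So its derivative gives a map
$$\delta:\cT\to\cA^*\otimes\cO(R).$$
Let $\cT'$ be the kernel of $\delta$ and $w$ its rank, and set $c=s+w$. In the case of $\PP^{n+1}$ we have $w=n\ge2$. Indeed, $\ell$ is then an equivariant rational map on the image of $\cY$ in $W\times S_d$, and the stabilizer of a point acts transitively on the lines through it.

The next claim is Voisin's bracket argument \cite{V2}; compare \cite[Lemma 6.1]{CR}.

\begin{claim}
$\cT\cap I\subset\cT'$.
\end{claim}

\begin{proof}[Proof of Claim 1]
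It is enough to check this at a general point $y$. Near $y$, the map $F$ identifies the fibre of $f$ with a submanifold of the vector space $M_{d,y}$, whose tangent bundle is $\cT$. Choose a basis $z,z_1,z_2,\dots$ of $M_{1,y}$ such that, on this submanifold, $\cA$ is spanned by forms $z_j-a_jz$, where the $a_j$ are functions vanishing at $y$. Up to sign, $\delta(v)$ is the linear form $\delta_v$ on $\cA_y$ with $\delta_v(z_j)=v(a_j)$. Let
$$\lambda:S_{d-1}\to M_{d,y}/(\cT_y+I_y)\cong\C^s$$
be the surjection given by multiplication by $z$.

Take $v=\sum z_jP_j$ and $v'=\sum z_jP'_j$ in $\cT_y\cap I_y$. They extend to local sections $\sum(z_j-a_jz)P_j$ and $\sum(z_j-a_jz)P'_j$ of $\cT\cap I$, with variable $P_j,P_j'$. The bracket of these vector fields lies in $\cT$. Computing it modulo $I$, we find
\begin{equation}\label{bracket}
\sum\delta_v(z_j)\lambda(P'_j)=\sum\delta_{v'}(z_j)\lambda(P_j).
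\end{equation}

For $\alpha\in\cA_y$ let $U_\alpha=\{P\in S_{d-1}:\alpha P\in\cT_y\}$. Its codimension is at most $\dim I_y/(\cT_y\cap I_y)=k-s$. So $\dim\lambda(U_\alpha)\ge2s-k\ge2$. Fix $\alpha$, choose $P\in U_\alpha$ with $\lambda(P)\ne0$, and put $v=\alpha P$. For any $\alpha'$ there is $P'\in U_{\alpha'}$ with $\lambda(P')$ independent of $\lambda(P)$. Then \eqref{bracket} with $v'=\alpha'P'$ gives $\delta_v(\alpha')=0$. Hence $\delta_v=0$. Now \eqref{bracket} with an arbitrary $v'$ gives $\delta_{v'}(\alpha)=0$. As $\alpha$ was arbitrary, the claim follows.
\end{proof}

Put $N_1=I/(\cT\cap I)$ and $N_2=M_d/(\cT'+I)$. By Claim 1, $M_d/\cT'$ is an extension of $N_2$ by $N_1$. So $N_1$ has rank $k-s$, $N_2$ has rank $c$, and
\begin{equation}\label{sum}
c_1(N)=c_1(N_1)+c_1(N_2)-c_1(\cT/\cT').
\end{equation}
The sheaf $N_1\otimes\cO(\Lambda)$ is globally generated. The inclusion $\cT/\cT'\subset\cA^*\otimes\cO(R)$ gives a nonzero map $\bigwedge^w\cA\to\cO(wR-c_1(\cT/\cT'))$. Consequently
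\begin{equation}\label{easy}
c_1(N_1)\ge-(k-s)\Lambda,\qquad -c_1(\cT/\cT')\ge-wR-\Lambda .
\end{equation}
To bound $c_1(N_2)$ we use the equation of $X$. The form $F$ is a section of $M_d$. Let $G$ be its image in $\Sym^{d-1}Q\otimes\cO(R)$. At each point, $G$ is the binary form $F|_\ell$ with the root $\varphi f(y)$ divided out once.

Suppose first that $G=0$, so that $F(y)$ vanishes on $\ell(y)$ for all $y$. The space $\ker(S_d\to\cL_d)$ acts on $\cY$ by translating $F$. This changes neither $f(y)$ nor $\cT_y$, hence does not change $\ell(y)$. So $\ell(y)\subset\widehat X$, which is the second alternative of the theorem. Moreover $\cT'\subset I$ in this case, so $d=c\le k+w$. If $\varphi(W)$ is cut out by forms of degree $d$, then $\ell(y)\subset\varphi(W)$. This gives $w\le n$ and $d\le n+k$. It therefore remains to prove \eqref{two} when $G\ne0$.

\begin{claim}
At a general point, $G$ has no root of multiplicity greater than $c+1$.
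\end{claim}

\begin{proof}[Proof of Claim 2]
The fibre of $(f,\ell)$ through a general $y$ has tangent space $\cT'_y$. On this fibre, $G$ is a map to a fixed space of binary forms, and its differential has corank $c$. The forms with a root of multiplicity at least $\mu$ have codimension $\mu-1$. So if the general value of $G$ has such a root, then $\mu-1\le c$.
\end{proof}

The main point is the following lemma. It trades multiples of $\Lambda$ for multiples of $H$ at a rate that does not depend on $d$.

\begin{lemma}\label{polar}
On a smooth variety, let $Q$ be a globally generated bundle of rank $2$, $\Lambda=c_1(Q)$, and $R$ a divisor. Let $\cG$ be a quotient of $\Sym^{d-1}Q\otimes\cO(R)$ of rank $c\ge1$. Suppose $\Sym^{d-1}Q\otimes\cO(R)$ has a section $G$ whose general value is nonzero and has no root of multiplicity greater than $c+1$. Then for $0\le i<c$,
$$c_1(\cG)\ge\Big(\binom c2-i(c+1)\Big)\Lambda+(c-i)R .$$
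\end{lemma}

Apply this to $N_2$ with $i=s-t$, so that $c-i-w=t$. Together with \eqref{sum} and \eqref{easy} it yields
$$c_1(N)+tH\ge\gamma\Lambda,\qquad \gamma=\frac c2\,(c-1-2i)+2t-k-1 .$$
Here $c-1-2i=w+2t-s-1\ge w+2t-k-1$. If $k<2t$, it follows that $\gamma\ge0$. If $k=2t$, then $w\ge2$ and $\gamma\ge c/2-1\ge0$. As $\Lambda\ge0$, \eqref{two} follows from \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{line}]
For general $P_1,P_2,\dots$ put $U_j=AP_1+\dots+AP_j$. The numbers $\dim U_j/U_{j-1}$ do not increase with $j$, and they are positive for $j\le t+1$. Since $\dim U\le2t$, we get $\dim U_t/U_{t-1}=1$. Thus multiplication by the elements of $B$ gives a linear space of maps $A\to U/U_{t-1}$ of rank at most $1$. Their images do not lie in one line, so they all vanish on one hyperplane $A_0$.

The subspace $\{\alpha\in A:\alpha B\subset U_t\}$ is proper and contains $A_0$, so it equals $A_0$. Hence $A_0$ is symmetric in $P_1,\dots,P_t$ and independent of $P_t$. It is therefore independent of all the $P_j$. Now $U/A_0B$ is a quotient of $(A/A_0)\otimes B\cong B$. The images of $t$ general elements do not span it, because $A_0B\subset U_t\ne U$. So its dimension exceeds $t$.

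If $A_0'$ were a second such hyperplane, then $U=A_0B+A_0'B$. This would give $\dim U\le2(\dim U-t-1)$, contrary to $\dim U\le2t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{polar}]
For a vector $\sigma$ in a fibre of $Q$, multiplication by $\sigma^{d-c}$ maps the fibre of $\Sym^{c-1}Q\otimes\cO(R)$ to that of $\cG$. The determinant of this map is homogeneous of degree $e=c(d-c)$ in $\sigma$. By Lemma \ref{osc} it is not identically zero. So we have a nonzero map
\begin{equation}\label{wronski}
\Sym^eQ\to\cO\Big(c_1(\cG)-\binom c2\Lambda-cR\Big).
\end{equation}

Let $\mu=\min(c+1,d-1)$ and $\rho=d-1-\mu$. Since $Q^*=Q\otimes\cO(-\Lambda)$, the partial derivatives of $G$ of order $\mu$ define a map
$$\Sym^\mu Q\otimes\cO(-\mu\Lambda-R)\to\Sym^\rho Q .$$
At a general point these derivatives have no common zero, by Euler's formula and the hypothesis on $G$. Their span thus contains a nonzero constant if $\rho=0$, and two coprime forms otherwise. In both cases the ideal they generate contains every binary form of degree $\ge2\rho$.

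We have $\rho\le d-c$, so $e\ge(i+1)\rho$. We can therefore apply this $i$ times, and we obtain a generically surjective map
$$(\Sym^\mu Q)^{\otimes i}\otimes\Sym^{e-i\rho}Q\otimes\cO(-i\mu\Lambda-iR)\to\Sym^eQ .$$
Its composite with \eqref{wronski} is nonzero. Since $Q$ is globally generated, the class $c_1(\cG)-\binom c2\Lambda-cR+i\mu\Lambda+iR$ is effective. The lemma follows because $\mu\le c+1$.
\end{proof}

\section{Fractional twists}

In Example \ref{flags} no increase of $d$ brings the twist down to $k/2$. The picture changes when we pass to multiples. Put $\nu=\dim\varphi(W)-1=\dim\varphi(X)\le n$. If $\nu=0$, then $M_d$ is trivial on $Y$ and $D\ge0$ by \eqref{basic}. So we assume $\nu\ge1$.

\begin{theorem}
There is a constant $C_\nu$, depending only on $\nu$, such that for all $d\ge1$ and all rational $\varepsilon\ge C_\nu d^{-1/\nu}$, a positive multiple of
$$K_Y-(d-k\varepsilon)f^*L-f^*K_W$$
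is effective. The order $d^{-1/\nu}$ is optimal: for all $\nu,k\ge1$ there is a pair $(W,\cL)$ which carries, for every $d\ge k$, a map $f$ such that $D+\eta H$ is not pseudoeffective for any $\eta<C_\nu^{1-\nu}d^{-1/\nu}$.
\end{theorem}

The constant is independent of $W$, $\cL$ and $Y$, and there is no exceptional locus. In projective space we obtain the following.

\begin{corollary}
Let $X\subset\PP^{n+1}$ be very general of degree $d$, and let $\varepsilon\ge C_nd^{-1/n}$ be rational. If $Y$ desingularizes any subvariety of codimension $k$ in $X$, then a positive multiple of $K_Y-(d-n-2-k\varepsilon)H$ is effective. In particular, every irreducible curve $\Gamma\subset X$ of geometric genus $g$ satisfies
$$2g-2\ \ge\ \big(d-n-2-(n-1)C_nd^{-1/n}\big)\deg\Gamma .$$
\end{corollary}

Thus the coefficient $d-2n-1$ of \cite{C} becomes $d-n-2-o(1)$. For surfaces, the coefficient $d-5+1/d$ of \cite{CoR} becomes $d-4-O(d^{-1/2})$.

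\begin{proof}[Proof of Theorem 3]
We use $\Q$-twisted bundles $\cE\langle\varepsilon H\rangle$ as in \cite[\S6.2]{PAG}. Quotients and extensions of nef ones (with the same twist) are nef, and exterior powers of ample ones are ample. On $\PP$ we also write $H$ for the hyperplane class. The theorem follows from the next statement.

\begin{proposition}\label{ample}
There is a constant $C_\nu$ with the following property. Let $\overline W\subset\PP$ be an irreducible projective variety of dimension $\nu+1$, and let $F\in S_d$ be general. Then $M_d\langle\varepsilon H\rangle$ is ample on $\overline W\cap\{F=0\}$ for all rational $\varepsilon\ge C_\nu d^{-1/\nu}$.
\end{proposition}

Grant this and take $\overline W=\varphi(W)$. By \eqref{basic} we may assume $k\ge1$. Then $(\bigwedge^kM_d)\langle k\varepsilon H\rangle$ is ample on $\varphi(X)$. So $\Sym^j(\bigwedge^kM_d)\otimes\cO(jk\varepsilon H)$ is globally generated there for $j$ large and divisible. By \eqref{basic} there is a nonzero map $\bigwedge^kM_d\to\cO_Y(D)$. Its $j$-th symmetric power produces a nonzero section of $j(D+k\varepsilon H)$.

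For optimality take Example \ref{points} with $Z=\PP^{\nu+1}$, and put $E=E_1|_Y$, so that $D\le-E$. Evaluation of forms at $q_1$ maps $M_d$ onto the ideal sheaf of $q_1$. Hence $\cO_Y(-E)$ is a quotient of $M_d$ on $Y$. By the Proposition, $\varepsilon H-E$ is nef for $\varepsilon=C_\nu d^{-1/\nu}$. If $D+\eta H$ is pseudoeffective, then
$$0\le(\eta H-E)(\varepsilon H-E)^{\nu-1}=\eta\,\varepsilon^{\nu-1}d-1 ,$$
that is, $\eta\ge C_\nu^{1-\nu}d^{-1/\nu}$.
\end{proof}

We prove the Proposition by specializing to hypersurfaces whose components are generic projections of varieties with a very positive polarization. This kind of degeneration goes back to Koll\'ar \cite{K}. The regularity argument in the next lemma is modelled on Lazarsfeld's \cite{L}. Put $l=(\nu+1)^{\nu+1}$.

\begin{lemma}\label{proj}
Let $(Z,A)$ be $(\PP^\nu,\cO(1))$ or $(\PP^1\times\PP^{\nu-1},\cO(1,1))$. Let $u\ge l$ be an integer, let $B$ be a divisor with $B-uA$ nef, and put $e=B^\nu$. Let $\pi:Z\to\PP^{\nu+1}$ be given by $\nu+2$ general sections of $B$. Then $\pi^*M_e\otimes\cO(lA)$ is globally generated.
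\end{lemma}

\begin{proof}
The map $\pi$ is a finite morphism. We first show that its fibres have length at most $l$. The sections of $B$ separate any $u+1$ points, and they generate the jets of order $u$ at every point.

Given $\nu+2$ distinct points, it is thus $(\nu+1)^2$ conditions on the sections that their matrix of values have rank at most $1$. Since $(\nu+1)^2>\nu(\nu+2)$, every fibre of a general $\pi$ has at most $\nu+1$ points.

Next fix $z\in Z$, with maximal ideal $\mathfrak m$ and local coordinates $z_1,\dots,z_\nu$, and put $r=(\nu+1)^\nu$. Let $\Sigma\subset(\mathfrak m/\mathfrak m^{r+1})^{\nu+1}$ be the closed cone of tuples that generate an ideal of colength $>r$ in $\cO_z/\mathfrak m^{r+1}$. Consider the tuples $(\psi(z_1),\dots,\psi(z_\nu),0)$, where $\psi$ is a polynomial in one variable of degree $\le\nu+1$ with $\psi(0)=0$. They form a linear space of dimension $\nu+1$ that meets $\Sigma$ only at $0$. So $\Sigma$ has codimension at least $\nu+1$.

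Suppose the fibre of $\pi=(\sigma_0:\dots:\sigma_{\nu+1})$ has length $>r$ at $z$, with $\sigma_0(z)\ne0$, say. By Nakayama's lemma, the tuple of functions $\sigma_j/\sigma_0-(\sigma_j/\sigma_0)(z)$, $j\ge1$, lies in $\Sigma$. This is at least $\nu+1>\dim Z$ conditions on the sections, so for general $\pi$ it happens at no $z$. Every fibre therefore has length at most $(\nu+1)r=l$.

It follows that $U=H^0(Z,(l-1)A)$ surjects onto the sections of $(l-1)A$ over each fibre. So on $\PP^{\nu+1}$ there is an exact sequence
\begin{equation}\label{K}
0\to\cK\to U\otimes\cO\to\pi_*\cO_Z((l-1)A)\to0 .
\end{equation}
The last sheaf is Cohen--Macaulay of codimension $1$, and its cycle has degree $e$. Hence $\cK$ is locally free with determinant $\cO(-e)$. Dualizing \eqref{K} gives
$$0\to U^*\otimes\cO\to\cK^*\to\pi_*\cO_Z\big(K_Z+(\nu+2)B-(l-1)A\big)\to0 .$$
The divisor $(\nu+2-j)B-(l-1)A$ is ample for $j\le\nu$. By Kodaira vanishing the last sheaf is $0$-regular, and then so is $\cK^*$. Exterior powers of a $0$-regular bundle on complex projective space are $0$-regular \cite[\S1.8]{PAG}. Thus $\cK(e)=\bigwedge^{\dim U-1}\cK^*$ is $0$-regular, and $H^1(\cK(e))=0$. By \eqref{K}, the multiplication map
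$$U\otimes H^0(\PP^{\nu+1},\cO(e))\to H^0(Z,(l-1)A+eB)$$
is onto.

Now twist the sequence
$$0\to\pi^*M_e\to H^0(\PP^{\nu+1},\cO(e))\otimes\cO_Z\to\cO_Z(eB)\to0$$
by $(l-j)A$, for $1\le j\le\nu$. Nef line bundles on $Z$ have no higher cohomology. Together with the surjectivity just proved, this gives $H^j(\pi^*M_e\otimes\cO((l-j)A))=0$. So $\pi^*M_e\otimes\cO(lA)$ is $0$-regular with respect to $A$, and hence globally generated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ample}]
Fix $u\ge l$. Call $e$ \emph{good} if $M_e\langle(l/u)H\rangle$ is nef on some hypersurface of degree $e$ in $\PP^{\nu+1}$, possibly reducible or nonreduced. In Lemma \ref{proj} the class $(l/u)B-lA$ is nef, so the cycle $\pi_*Z$ shows that $B^\nu$ is good. Thus $u^\nu$ is good, and so is $\nu av^{\nu-1}$ for all integers $a,v\ge u$. Sums of good integers are good as well. Indeed, nefness can be tested on components, and $M_{e+e'}$ is a quotient of a direct sum of copies of $M_e$.

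The polynomials $(\xi+j)^{\nu-1}$, $0\le j<\nu$, form a basis of the rational polynomials in $\xi$ of degree $<\nu$. Choose a positive integer $g$ such that $g,g\xi,\dots,g\xi^{\nu-1}$ are integral combinations of them. Expanding an integer $0\le x<u^\nu$ in base $u$, we can write
$$gx=\sum_jc_j(u+j)^{\nu-1},\qquad c_j\in\mathbb Z,\quad|c_j|\le C'u,$$
where the integer $C'$ depends only on $\nu$. Put $d_0=\nu(C'+1)u\sum_j(u+j)^{\nu-1}$. Then
$$d_0+\nu gx=\sum_j\nu\big((C'+1)u+c_j\big)(u+j)^{\nu-1}$$
is good. If $u\equiv1\pmod{\nu g}$, these integers represent every residue modulo the good integer $u^\nu$. For such $u$, every $d\ge C''u^\nu$ is therefore good, with $C''$ depending only on $\nu$.

For large $d$ take the largest admissible $u$. For the finitely many other $d$ use the global generation of $M_d(1)$. In this way we find a constant $C_\nu$ and, for each $d$, a rational number $0<\varepsilon_0<C_\nu d^{-1/\nu}$ and a nonzero form $F_0$ of degree $d$ on $\PP^{\nu+1}$, such that $M_d\langle\varepsilon_0H\rangle$ is nef on $\{F_0=0\}$.

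Finally, let $\beta:\overline W\to\PP^{\nu+1}$ be a finite linear projection, and let $S'_d\subset S_d$ be the space of forms pulled back from $\PP^{\nu+1}$. On $\overline W$ there is an exact sequence
$$0\to\beta^*M_d\to M_d\to(S_d/S'_d)\otimes\cO\to0 .$$
So $M_d\langle\varepsilon_0H\rangle$ is nef on $\overline W\cap\{F_0=0\}$. Choose a rational $\varepsilon_1$ with $\varepsilon_0<\varepsilon_1\le C_\nu d^{-1/\nu}$. Then $M_d\langle\varepsilon_1H\rangle$ is ample on this scheme. Ampleness is an open condition in proper families \cite[Theorem 1.2.17]{PAG}, so the same holds on $\overline W\cap\{F=0\}$ for general $F$. Increasing the twist preserves ampleness.
\end{proof}

\begin{remark}
Our optimality statements refer to the setting of \cite{CLR}, where $\cL$ is only assumed free; in Examples \ref{points} and \ref{flags} the map $\varphi$ is not finite. Some loss is unavoidable for very ample $\cL$ too. For $W=\PP^2\times\PP^1$, $L=\cO(1,1)$ and $d\ge3$, the normalization of a nodal fibre of $X\to\PP^1$ has $\deg D=-2$ and $\deg H=d$. We do not know the exact order of the loss for very ample systems, nor whether $D$ itself is pseudoeffective when $W=\PP^{n+1}$ and $d$ is large. No attempt has been made to optimize $C_\nu$.
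\end{remark}

\end{document}
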